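# Vanishing stationary flux and metastability in the stochastic optimal velocity model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic optimal velocity model of traffic flow, whose simulated fundamental diagram shows several stable branches at one density. We prove that on a large ring the long-time flux is at most $Ca^{1/4}(1-\rho)$ for every initial state, where $\rho$ is the density and $a$ is the driver's sensitivity. The whole stationary diagram therefore collapses as $a\to0$, although the case $a=0$ is the asymmetric simple exclusion process. We also prove a lower bound of order $a^{1/2}$. For a two-level optimal velocity function of height $p$, the bounds meet and give the flux $\sqrt{2ap/\pi}\,(1-\rho)$ to leading order. For the usual hyperbolic tangent function, free flow nevertheless lasts for a time exponential in $1/\rho$, so it is provably metastable.

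---

Road traffic is a standard example of a driven many-particle system, and its basic observable is the fundamental diagram, the flux as a function of the density [1,2]. Several values of the flux are often seen at one density. It is then important to know which of them are stationary and which are only long-lived. A simulation of finite length cannot settle this.

Kanai, Nishinari and Tokihiro [3] introduced the *stochastic optimal velocity (SOV) model*. It reduces to the asymmetric simple exclusion process (ASEP) at sensitivity $a=0$ and to a zero range process at $a=1$. At $a=0.01$ they observed free-flow, congested and jam branches, some apparently stable and some decaying after a long time. They also observed that the diagram does not approach that of ASEP as $a\to0$. In [4] they estimated the diagram for a step optimal velocity function, assuming that traffic separates into jams and deterministic free flow. Related slow-to-start automata have been studied by simulation and mean-field theory [5,6]. Rigorous saturation results exist for cars that move deterministically after an exponential start-up delay [7]. To our knowledge, the stationary flux of the SOV model with noisy free flow and $0<a<1$ has not been controlled rigorously.

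In this paper we bound that flux from above and below. The guiding picture comes from the bus route model of O'Loan, Evans and Cates [8], in which a particle behind a large gap is slow, and from exclusion with particle disorder, in which the slowest particle sets the speed [9]. The difficulty is that the SOV model is not monotone, and that a jam also affects the traffic that is about to enter it. We control these effects with two estimates, Lemmas 1 and 2.

Let us first fix the model. A ring of $L$ sites carries $N$ vehicles, with $0<N<L$. Vehicle $i$ follows vehicle $i-1$, which reverses the labelling of [3]. It has a headway $h_i(t)$, the number of empty sites in front of it, and an *intention* $v_i(t)\in[0,1]$. For $0<a<1$ and $q=1-a$,

$$v_i(t+1)=q\,v_i(t)+aV(h_i(t)).\tag{1}$$

Vehicle $i$ hops one site at step $t+1$ if and only if $h_i(t)\ge1$ and $U_i(t+1)<v_i(t+1)$. The variables $U_i(t)$ are independent and uniform on $[0,1]$. The same rule defines the model on an infinite road.

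We assume that the optimal velocity function $V$ is nondecreasing and satisfies

$$V(0)=0<p:=V(1),\qquad V(h)<1\ \text{ for all finite }h,\qquad \kappa:=\sup_{m\ge1}m^2\,[V(\infty)-V(m)]<\infty .$$

This includes the function used in [3],

$$V(h)=\frac{\tanh(h-3/2)+\tanh(3/2)}{1+\tanh(3/2)},\tag{2}$$

for which $p\approx0.233$ and $\kappa\approx1.13$. We call $V$ *two-level* if $V(h)=p$ for all $h\ge1$, that is, if $\kappa=0$. The *start-up time* $\tau$ is defined by

$$P(\tau>t)=\prod_{r=1}^t\bigl[1-p(1-q^r)\bigr].$$

It is the time to the first hop of a vehicle with initial intention $0$ and headway $1$.

Let $Q(t)$ be the expected number of hops per site at step $t$, and let $\bar Q(t)$ be its average over steps $1,\dots,t$. We shall see that $\bar Q(t)$ converges to a limit $Q_L$ that does not depend on the initial state. Below, $L\to\infty$ always means that $N/L\to\rho\in(0,1)$.

**Theorem 1.** *Let*
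$$W=\max\{40\,a^{1/2},\ 80\,(\kappa a)^{1/4}\}.$$
*If $V$ is two-level, one may instead take $W=1/E\tau$.*

*(a) In every stationary, shift-invariant state of the infinite road with finite mean headway, the mean velocity is at most $W$ times the mean headway.*

*(b) On rings, for arbitrary initial states and with $L$ and $t$ growing at arbitrary relative rates,*
$$\limsup_{L,t\to\infty}\bar Q(t)\le W(1-\rho).$$
*In particular, $\limsup_{L\to\infty}Q_L\le W(1-\rho)$.*

**Theorem 2.** *For every $\rho\in(0,1)$,*
$$\liminf_{a\to0}\ a^{-1/2}\liminf_{L\to\infty}Q_L\ \ge\ \sqrt{2p/\pi}\,(1-\rho).$$

We shall also see that $1/E\tau\sim\sqrt{2ap/\pi}$. For two-level $V$, both the upper and the lower limit of $Q_L$ are therefore

$$\bigl(1+o(1)\bigr)\sqrt{2ap/\pi}\,(1-\rho)\qquad(a\to0).\tag{3}$$

**Theorem 3.** *Let $V$ be given by (2). Suppose that initially all headways are at least $d$ and all intentions are at least $V(d)$. Then, as $d\to\infty$, uniformly in $a$ and $L$,*
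$$Q(t)\ge\bigl(1-e^{-(1-o(1))d}\bigr)\frac NL\qquad\text{for }1\le t\le e^{(2-o(1))d}.$$

Theorems 1 and 3 together prove long-lived metastability for the function (2). Take $\rho$ small and $a\ll\rho^4$, and start from evenly spaced vehicles with intention $1$, so that $d\approx1/\rho$. The flux stays close to $\rho$ for a time $e^{(2-o(1))/\rho}$. Its time average later falls below $W\ll\rho$, within a time that stays bounded as $L\to\infty$. The assumption $V<1$ is needed here, since the step function of [4] admits a free flow that lasts forever.

Let us check that $Q_L$ is well defined. After one step, every intention is at most $1-a(1-V(L))$, and a vehicle with positive headway hops with probability at least $ap$. Consider two independent copies of the ring. With probability bounded below uniformly in their initial states, they reach the same compact jam in a fixed number of steps and then rest for $r$ further steps. Their intentions then differ by at most $q^r$. Driven by common noise from then on, they make the same hops forever with probability at least $1-Nq^r/a$, which exceeds $1/2$ for large $r$.

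Repeating this attempt after each failure, we can couple any two copies so that their hops eventually coincide. An ergodic stationary law exists by compactness. Hence the time-averaged flux converges almost surely to the same constant $Q_L$ from every initial state.

For the proofs we follow the empty sites, or *holes*. Number them increasingly in the direction of travel, and let $n_i(t)$ be the label of the last hole passed by vehicle $i$. Then

$$h_i(t)=n_{i-1}(t)-n_i(t),\qquad n_i(t+1)\le n_{i-1}(t).$$

We normalize $n_0(0)=0$ and put

$$T_i(j)=\min\{t\ge0:n_i(t)\ge j\}.$$

This passage time is nondecreasing in both $i$ and $j$. Let $\mathcal F_i$ be generated by the initial state and the noise of the vehicles with labels at most $i$. On the infinite road, the trajectory of vehicle $i$ is $\mathcal F_i$-measurable.

**Proof of Theorem 1.** We first deduce (b) from (a). Average the law of the headways and intentions over rotations of the labels and over the times $0,\dots,t-1$. The mean headway is $(L-N)/N$, so these averages are tight.

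The update rule is local and its probabilities are continuous. Every limit point as $L,t\to\infty$ is therefore a stationary, shift-invariant state of the infinite road. By Fatou's lemma its mean headway is at most $(1-\rho)/\rho$. The mean velocity passes to the limit, because it is the expectation of the bounded continuous function $\mathbf 1_{\{h\ge1\}}(qv+aV(h))$. Multiplying (a) by $\rho$ gives (b).

To prove (a), start from the given state. By the ergodic theorem, the limits

$$u=\lim_{t\to\infty}\frac{n_i(t)}t,\qquad s=-\lim_{i\to\infty}\frac{n_i(0)}i$$

exist almost surely. Their expectations are the mean velocity and the mean headway. The limit $u$ does not depend on $i$, since $h_i(t)/t\to0$. Fix a rational $\theta\in(0,1/W)$ and put $\Omega=\{\theta u>s\}$. It suffices to show that $P(\Omega)=0$. Computing $u$ from vehicle $-1$ shows that $\Omega\in\mathcal F_{-1}$.

Along multiples $i$ of the denominator of $\theta$, the quantity $n_i(\theta i)$ is a sum of stationary integrable increments. Hence $n_i(\theta i)/i$ converges almost surely. By shift invariance, $n_i(\theta i)-n_i(0)-\theta iu$ has the same law as $n_0(\theta i)-\theta iu=o(i)$. The limit is thus $\theta u-s$. Since $T_i(1)$ is monotone in $i$, we obtain

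$$\sup_{i\ge0}\,[T_i(1)-\theta i]<\infty\quad\text{almost surely on }\Omega.\tag{4}$$

Suppose that $P(\Omega)>0$, and condition on $\Omega$ from now on. This leaves the noise of the vehicles $i\ge0$ unchanged. All passage times are finite, because $u>0$ and $p>0$.

Call the original process copy A. Define copy B with the same initial state and noise, except that vehicle $0$ may not hop during steps $1,\dots,D$. Intentions are less than $1$ at these steps. So, for fixed values of all other variables, the original rule produces the trajectory of B on a set of $(U_0(1),\dots,U_0(D))$ of positive measure. By Fubini's theorem, **(4) holds for B as well, for every $D$.** We shall contradict this by showing that the inserted jam can grow forever.

Put $\beta=\sqrt{\kappa a}$ and $\gamma=2\beta\theta$. For an integer $K\ge1$, define

$$\mathcal A_K=\{T_i^A(1)\le\theta i+K\text{ for all }i\ge0\}.$$

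By (4), $P(\mathcal A_K)\to1$ as $K\to\infty$. The first lemma says that the jam disturbs only a few of the holes that vehicle $0$ has already passed.

**Lemma 1.** *Let $\beta\le1/2$. With probability tending to $1$ as $K\to\infty$, uniformly in $D$, the following event holds for every $i\ge1$:*

$$\mathcal C_i=\{T_i^B(j)\le\theta i+K\text{ for all }j\le-\gamma i-2K\}.$$

*If $\kappa=0$, then on $\mathcal A_K$ we have $T_i^B(0)\le\theta i+K$ for every $i\ge1$.*

*Proof.* We track a front, consisting of a vehicle $I(t)$ and a hole $b(t)$, with $I(0)=1$ and $b(0)=0$. It will have two properties:

- the vehicles $i\ge I(t)$ have the same trajectories in A and B up to time $t$;
- $n_{I-1}(t)\ge b(t)\ge n_I(t)$ in both copies.

Put $m=b(t)-n_I(t)$. If $m=0$, or if vehicle $I$ hops in exactly one copy at step $t+1$, increase $I$ by one and decrease $b$ by $m$. Otherwise leave both unchanged. The two properties are preserved, because a vehicle reacts only to the earlier positions of itself and its leader.

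Let $\delta=|v_I^A(t)-v_I^B(t)|$. This is zero when the front arrives at a new vehicle. If $m\ge1$, both headways of vehicle $I$ are at least $m$. The difference $\delta'$ between its next intentions therefore satisfies

$$\delta'\le q\delta+a\,[V(\infty)-V(m)]\le q\delta+a\kappa/m^2 .$$

Moreover, $\delta'$ is the probability that the vehicle hops in exactly one copy. Since $m$ does not increase while the front stays at one vehicle, induction gives $m^2\delta\le\kappa$ and $m^2\delta'\le\kappa$. If $\kappa=0$, it follows that $b\equiv0$.

For $\kappa>0$, consider

$$X(t)=-b(t)+\frac{m^2\delta}{2\beta}.$$

It does not change when $m=0$. When $m\ge1$, its conditional expected increment is at most

$$m\delta'+\frac{(1-\delta')m^2\delta'-m^2\delta}{2\beta}
\le m\delta'-\frac{(m\delta')^2}{2\beta}+\frac{a\kappa}{2\beta}\le\beta .$$

The increment of $b$ has conditional second moment $m^2\delta'\le\kappa$, and the other term of $X$ lies in $[0,\kappa/(2\beta)]$. Thus $X(t)\le\beta t+M(t)$, where $M$ is a martingale with $EM(t)^2\le Ct$ and $C$ does not depend on $D$. Kolmogorov's inequality on dyadic time intervals gives

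$$P\bigl(M(t)>\beta t+K\text{ for some }t\bigr)\le\sum_{r\ge0}\frac{C\,2^{r+1}}{(\beta2^r+K)^2}.$$

The right side tends to $0$ as $K\to\infty$. Outside this event, $b(t)\ge-2\beta t-K$ for all $t$.

Let $t_i$ be the first time at which $I(t)>i$, so that $t_0=0$. In both copies, $n_i(t_i-1)=b(t_i)$ for $i\ge1$. We claim that $t_i\le T_i^A(1)$. Indeed, by induction $t_{i-1}\le T_{i-1}^A(1)\le T_i^A(1)-1$. If the front is still at vehicle $i$ at time $T_i^A(1)-1$, then $n_i=0\ge b$ at that time. Hence $m=0$, and the front moves at the next step.

On $\mathcal A_K$, and outside the exceptional event above, we conclude that

$$t_i\le\theta i+K,\qquad n_i^B(t_i-1)\ge-2\beta(\theta i+K)-K\ge-\gamma i-2K .$$

This proves $\mathcal C_i$. For $\kappa=0$, the same argument gives $n_i^B(t_i-1)=0$. ∎

We now treat the first value of $W$ in the theorem. If $W\ge1$, statement (a) is trivial, since a hop needs a positive headway. Otherwise put $\ell=\lfloor10/W\rfloor$ and $\lambda=32\ell^2$. Then $\beta\le1/64$, and

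$$a\ell^2\le\tfrac1{16},\qquad \lambda\gamma\le\theta<\ell/5.\tag{5}$$

Choose an integer $R$ with $q^{2R}\le a$. From here to the end of the proof, all trajectories refer to B. Define

$$G_i=\max_{-\gamma i-2K<j\le1}\,[T_i(j)-\lambda j],\qquad g_i=\theta i+K+R+\lambda(\gamma i+2K).$$

The sequence $G_i$ is nondecreasing. We say that vehicle $i\ge1$ *fails* if $G_{i-1}\ge g_i$, the event $\mathcal C_i$ holds, and $G_i<G_{i-1}+\ell$. The idea of the next lemma is that the maximizing hole is preceded by a stretch of low flux, so it meets a vehicle with a small intention.

**Lemma 2.** *The conditional probability that vehicle $i$ fails, given $\mathcal F_{i-1}$, is at most $9/16$.*

*Proof.* Condition on $\mathcal F_{i-1}$, and assume $G_{i-1}\ge g_i$. Let $j_*$ attain the maximum in $G_{i-1}$, and put $t_*=T_{i-1}(j_*)$. Then $t_*-R\ge\theta i+K$. Let $\xi(r)$ be the indicator that vehicle $i$ hops at step $r$, and put

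$$Z=\sum_{r=t_*-R+1}^{t_*}q^{2(t_*-r)}\xi(r).$$

Suppose that vehicle $i$ fails. It then passes hole $j_*$ during $(t_*,t_*+\ell)$. By $\mathcal C_i$, every hole that it passes during $(t_*-R,t_*]$ has the form $j_*-k$, with $k\ge1$, and lies in the range defining $G_i$. The inequality $G_i<G_{i-1}+\ell$ gives

$$t_*-T_i(j_*-k)>\lambda k-\ell\ge\lambda k/2 .$$

Consequently,

$$Z\le\sum_{k\ge1}q^{\lambda k}\le\frac1{a\lambda}=:z .$$

On the other hand, (1) and $V(0)=0$ imply

$$v_i(r)^2-q^2v_i(r-1)^2\le2a\,v_i(r)\mathbf 1_{\{h_i(r-1)\ge1\}}=2a\,E[\xi(r)\mid\text{past}].$$

Summing with the weights $q^{2(t_*-r)}$ gives

$$v_i(t_*)^2\le q^{2R}+2a\tilde Z,$$

where $\tilde Z$ is the sum $Z$ with each $\xi(r)$ replaced by its conditional expectation given the past.

Stop both sums when the partial sum of $Z$ first exceeds $z$. The stopped sums have equal expectations, and the stopped $Z$ is at most $z+1$. Hence $E[\tilde Z;\,Z\le z]\le z+1$, and

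$$E[v_i(t_*)^2;\,Z\le z]\le3a+2/\lambda .$$

An intention increases by at most $a$ per step. Given the history up to $t_*$, a hop in the next $\ell$ steps thus has probability at most $\ell v_i(t_*)+a\ell^2$. By the Cauchy–Schwarz inequality and (5), the probability of failure is at most

$$\ell\sqrt{3a+2/\lambda}+a\ell^2\le\tfrac12+\tfrac1{16}.\qquad∎$$

Since $7/16>2/5$, the Azuma–Hoeffding inequality gives the following. With probability tending to $1$ as $K\to\infty$, uniformly in $D$, for every $i$ at least $2i/5-K$ of the vehicles $1,\dots,i$ do not fail. Fix $K$ so that this event and all the $\mathcal C_i$ hold together with probability at least $1/2$. Then fix $D\ge\lambda+\ell K+g_1$.

We have $G_0\ge D-\lambda$, and by (5) the slope of $g_i$ is $\theta+\lambda\gamma<2\ell/5$. As long as $G_{i-1}\ge g_i$, each vehicle that does not fail raises $G$ by at least $\ell$. On the event just chosen, induction therefore gives

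$$G_i\ge g_1+2\ell i/5\ge g_{i+1}\qquad(i\ge0).$$

Finally, $T_i(1)\ge G_i-\lambda(\gamma i+2K)$, so

$$\liminf_{i\to\infty}\frac{T_i(1)}i\ge\frac{2\ell}5-\lambda\gamma>\theta .$$

This contradicts (4) for B.

It remains to treat two-level $V$ with $\theta<E\tau$. For an integer $R\ge1$, let $\tau_i$ be the first $r\ge1$ such that

$$U_i(T_{i-1}(1)+r)<q^{R+r}+p(1-q^r).$$

Since $T_{i-1}(1)$ is $\mathcal F_{i-1}$-measurable, the $\tau_i$ are independent and identically distributed. Their mean increases to $E\tau$ as $R\to\infty$. Choose $R$ and $\theta'$ with $\theta<\theta'<E\tau_i$. For large $K$, with probability at least $1/2$ uniformly in $D$, the event $\mathcal A_K$ holds and $\tau_1+\dots+\tau_i\ge\theta'i-K$ for all $i$.

On this event, suppose that $T_{i-1}(1)\ge\theta i+K+R$. By Lemma 1, vehicle $i$ has had zero headway for at least $R$ steps when hole $1$ arrives. Its intention is then at most $q^R$, so $T_i(1)-T_{i-1}(1)\ge\tau_i$. Taking $D\ge\theta+2K+R$, induction gives $T_i(1)\ge D-K+\theta'i$ for all $i$. This again contradicts (4), and Theorem 1 is proved. ∎

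Let us turn to the lower bound. We use the standard last-passage description of queues in series [10]. The additional point is that a vehicle which has just passed many holes passes the next one quickly. Waiting behind other holes therefore adds nothing to the leading term.

**Proof of Theorem 2.** Put $\sigma=(ap)^{-1/2}$, $\mu=\sqrt{\pi/2}$, and now $s=(L-N)/N$. Extend the labels periodically, so that $n_{i+N}=n_i-(L-N)$. Call $x=(i,j)$ a *cell*, and identify it with $(i+N,j-L+N)$. For $j>n_i(0)$, the cell starts at time

$$S(x)=\max\{T_{i-1}(j),T_i(j-1)\}$$

and ends at time $T_i(j)$.

Attach independent exponential variables $E_x$ of mean one to the cells. By memorylessness, we may construct the process by ending cell $x$ at the first $t$ for which

$$\sum_{r=S(x)+1}^{t}-\log(1-v_i(r))\ge E_x .$$

During the cell, $v_i(S(x)+r)\ge p(1-q^r)$. Its duration is therefore at most the time $\tau_x$ obtained with these smaller intentions, and $\tau_x$ has the law of $\tau$. Using $\sum_{r\le t}(1-q^r)\ge\frac14\min(at^2,t)$, we find

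$$\tau_x\le1+2\sigma\sqrt{E_x}+4E_x/p,\qquad \tau_x/\sigma\to\sqrt{2E_x}\quad(a\to0).\tag{6}$$

The convergence is uniform for bounded $E_x$. Since $E\sqrt{2E_x}=\mu$, dominated convergence gives $E\tau\sim\sigma\mu$, as claimed before (3).

Starting from the cell $(i,1)$, move repeatedly to a neighbouring cell that attains the maximum in $S$, until $S=0$. Read forwards, this gives a path in which each step increases one coordinate by one, and each cell starts when the previous cell ends. Thus $T_i(1)$ is the total duration of the path.

Its first cell has the form $(i',n_{i'}(0)+1)$, with $-N<i'\le i$. Since $n_i(0)\ge-si-(L-N)$, the path has at most $(1+s)i+L$ cells. At most $i+N$ of its steps change the vehicle.

Fix a large integer $k$, assume $N>k$, and put $m=\lceil k^{1/3}\rceil$. Cut the path into blocks of $k$ cells, starting from its end. Each block spans a rectangle. All cells in these rectangles are distinct under the periodic identification. Indeed, a rectangle contains fewer than $N$ vehicles, and cells in different rectangles are ordered coordinatewise.

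Call a rectangle *good* if the following hold within it:

1. Every $E_x$ is at most $k^{1/8}$.
2. Every run of consecutive vehicles at a fixed hole has $\sum(\sqrt{2E_x}-\mu)\le k^{3/5}$.
3. If there are more than $m$ holes, then for each vehicle the $E_x$ of the first $m$ holes sum to at least $m/2$.

By Chernoff bounds, a rectangle is bad with probability at most

$$k^2e^{-k^{1/8}}+k^3e^{-ck^{1/5}}+ke^{-cm}\le e^{-k^{1/9}}$$

for large $k$. Here $c>0$, and $C,C'$ below, are absolute constants.

Consider a block with a good rectangle and with $Y$ steps that change the vehicle. We claim that, for $a<a_0(k,p)$, its duration is at most

$$\sigma\bigl(\mu Y+Ck^{23/24}\bigr).\tag{7}$$

The cells of the block in the first $m$ holes number at most $Y+m$ and form at most $m$ runs. By (6) and conditions 1 and 2, they take time at most $\sigma[\mu(Y+m)+mk^{3/5}+1]$.

Now take any later cell of the block. Its vehicle has already passed the first $m$ holes of the rectangle, and has done so since the block began. Suppose that this took $B$ steps, during which its largest intention was $v_*$. By (6) and condition 1, the whole block lasts $O(\sigma)=o(1/a)$ steps, so powers of $q$ over this period exceed $1/2$. By (1), the intention throughout the later cell is at least $\frac12\max(v_*,apB)$.

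Condition 3 gives $-B\log(1-v_*)\ge m/2$. Hence either $v_*\ge1/2$ or $v_*B\ge m/4$. In both cases, for small $a$, the intention is at least $\sqrt m/(4\sigma)$. The cell thus lasts at most $1+4\sigma k^{1/8}m^{-1/2}$ steps. Summing over at most $k$ such cells proves (7).

To control the bad blocks, put $n=\lceil((1+s)i+L)/k\rceil$ and extend the path backwards arbitrarily to $nk$ cells. There are at most $(2k)^n$ possible sequences of rectangles, and within one sequence the rectangles are independent. The probability that some sequence has at least $nk^{-1/10}$ bad members is at most

$$(4k)^n\exp(-nk^{1/90})\le2^{-n}$$

for large $k$. Similarly, the probability that some path of $nk$ cells ending at $(i,1)$ has $\sum E_x>4nk$ is at most $(8e^{-3})^{nk}$. By the Borel–Cantelli lemma, almost surely neither event occurs for large $i$.

Count the block containing the true starting cell as bad too. By (6) and the Cauchy–Schwarz inequality, the bad blocks take total time at most

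$$nk\left[1+16/p+4\sigma\bigl(k^{-1/10}+1/n\bigr)^{1/2}\right].$$

Adding (7) over the good blocks gives, for sufficiently small $a$ and every ring with $N>k$,

$$\limsup_{i\to\infty}\frac{T_i(1)}i\le\sigma\left[\mu+C'(1+s)k^{-1/24}\right].$$

At time $T_{rN}(1)$, vehicle $0$ has made $1+r(L-N)$ hops. Therefore

$$Q_L\ge\frac{1-N/L}{\sigma\,[\mu+C'(1+s)k^{-1/24}]}.$$

Letting $L\to\infty$, then $a\to0$, and then $k\to\infty$ proves the theorem. ∎

The lifetime estimate needs only the finite speed of influence.

**Proof of Theorem 3.** Take an integer $0\le k<d$, put $\varepsilon=1-V(d-k)$, and let $t\le1/\varepsilon$. Say that vehicle $i$ *slips* at step $r$ if $U_i(r)\ge1-\varepsilon$. As long as its headway has stayed at least $d-k$, its intention is at least $1-\varepsilon$, so it misses a hop only when it slips.

Suppose that none of the vehicles $i-t,\dots,i-1$ slips more than $k$ times during steps $1,\dots,t$. A headway decreases only when the leader misses a hop. By induction on $r\le t-1$, the vehicles $i-(t-1-r),\dots,i$ have headways at least $d-k$ up to time $r$. Vehicle $i$ then hops at step $t$ unless it slips.

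A given vehicle slips more than $k$ times with probability at most $(t\varepsilon)^{k+1}/(k+1)!$. Hence

$$Q(t)\ge\frac NL\left[1-\varepsilon-\frac1{\varepsilon\,(k+1)!}\right].$$

For the function (2), $1-V(h)$ is of order $e^{-2h}$. The choice $k=\lceil3d/\log d\rceil$ gives $\varepsilon=e^{-(2-o(1))d}$ and $(k+1)!=e^{(3-o(1))d}$, which proves the theorem. ∎

In summary, we have shown that the stationary fundamental diagram of the SOV model tends to zero at every density when the system size tends to infinity first and the sensitivity then tends to zero. This proves the singular behaviour at $a=0$ observed in [3]. It also shows that, for small $a$, no branch above the line $W(1-\rho)$ is stable in a large system, although free flow has an exponentially long lifetime. For two-level functions, the upper bound is explicit for every $a$, and (3) gives the exact leading term.

For the function (2), our bounds place the flux between orders $a^{1/2}$ and $a^{1/4}$. We expect the exponent $1/2$ to be correct, but have not proved it. The constants in the general upper bound are not optimized and give no information at the value $a=0.01$ simulated in [3]. Closing the gap between the exponents, and finding the lifetime of the congested branch, remain open.
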